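# What the Fluctuation Theorem Leaves Undetermined: Green-Kubo Integrals and Nonlinear Transport Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a reversible thermostatted system, the Fluctuation Theorem forces the Green-Kubo integral of the dissipative flux to equal the transport coefficient at zero field. We prove a converse. Any two positive continuous functions of the field that agree at zero are approximated uniformly by the nonlinear transport coefficient and the steady state Green-Kubo integral of a single Gaussian isokinetic system. Away from zero field, any finite number of higher cumulants can be prescribed as well. The system is one particle on a closed surface, driven by a locally conservative force, and it is a reversible Anosov flow throughout the range of fields.

## I. INTRODUCTION

The Fluctuation Theorem (FT) was found in 1993 by Evans, Cohen and Morriss [1], and was soon proved for reversible Anosov systems [2]. At vanishing field it yields the Green-Kubo relation [3]. In 1999 Searles and Evans [4] asked what remains of this relation at a finite field $F$. They showed that if the time averaged flux were exactly Gaussian, the FT would equate the nonlinear transport coefficient $L(F)$ with the steady state Green-Kubo integral $\tilde L(F)$. Their simulations of shear flow gave instead $\tilde L<L$ at moderate fields and $\tilde L>L$ at high fields.

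Later work has looked for relations to replace the equality. The FT gives a hierarchy of identities among response coefficients at $F=0$, and a series for the mean flux in all the higher cumulants [5]. For Markov jump processes and overdamped diffusions, the thermodynamic uncertainty relation states that $\tilde L\ge L$ [6]. The uncertainty relations that follow from the FT alone [7] become empty at long times. Particular inertial and quantum models violate the bound of [6], some by arbitrarily large factors [8, 9]. In another direction, stochastic networks can approximate arbitrary mean responses [10]. Pressure functions can also be prescribed to a large extent when one may freely choose a potential on a symbolic space [11]. To our knowledge, none of this work determines which pairs of functions $(L,\tilde L)$ can arise from reversible equations of motion.

Here we determine them, up to uniform approximation, for Gaussian thermostats that provably satisfy the Chaotic Hypothesis. The only restrictions are continuity, non-negativity and $L(0)=\tilde L(0)$. Away from zero field the same freedom extends to any finite number of cumulants. One fixed system, with the field entering linearly, serves for the whole range of fields.

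The proof draws on several earlier ideas. The geometric description of thermostats and the criterion for hyperbolicity are Wojtkowski's [12]; thermostats on negatively curved surfaces were also studied in [13]. Colin de Verdière used surfaces with thin necks to prescribe Laplace eigenvalues [14]. Regular timing is the mechanism by which Pietzonka's clock suppresses fluctuations [8]. Our treatment of rare events by eigenvalue perturbation is in the spirit of Keller and Liverani [15].

## II. THERMOSTATTED DYNAMICAL SYSTEMS

Consider a particle of unit mass on a closed surface $M$ with metric $h$ and potential energy $\Phi$. It is driven by a force $FE$, where the vector field $E$ is dual to a closed one-form $\theta$. Locally $\theta=dU$, but the work done around a handle need not vanish. The isokinetic equations of motion are

$$\nabla_{\dot q}\dot q=-\nabla\Phi+FE-\alpha\dot q,\qquad \alpha=h(-\nabla\Phi+FE,\dot q),\qquad |\dot q|_h=1. \tag{1}$$

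The data $(M,h,\Phi,\theta)$ are smooth and independent of $F$. The equations are reversible under $\dot q\to-\dot q$. The dissipative flux is $J=\theta(\dot q)$, and the equilibrium measure, $e^{-\Phi}$ times the Liouville measure, contracts at the rate $FJ$. In comparison with [4], we have set the temperature and volume to one and reversed the sign of $J$.

Fix $F_*>0$. We call the system *chaotic* if (1) is a topologically mixing Anosov flow for every $|F|\le F_*$. It then has a unique SRB steady state $\langle\cdot\rangle_F$, in which correlations of smooth functions decay exponentially [16].

The paths of (1) are, locally, the geodesics of $e^{2(FU-\Phi)}h$ [12]. Hence, for any metric $g$ and positive function $w$ on $M$, the system

$$h=w^2g,\qquad \Phi=\ln w \tag{2}$$

has the same paths as the system $(M,g,0,\theta)$, at every field. Only the time changes, from $dt$ to $w\,dt$.

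## III. THE FLUCTUATION THEOREM

For a chaotic system put

$$\Lambda(k,F)=\lim_{t\to\infty}\frac1t\ln\Big\langle\exp\Big[k\int_0^tJ\,dt'\Big]\Big\rangle_F,\qquad c_j(F)=\partial_k^j\Lambda(0,F). \tag{3}$$

This is the topological pressure of $-\chi+kJ$, where $\chi$ is the local rate of unstable expansion [17]. It is convex and analytic in $k$, and its derivatives are continuous in $F$ [18]. The FT for Anosov flows [2] reads

$$\Lambda(k,F)=\Lambda(-F-k,F). \tag{4}$$

The transport coefficient and the Green-Kubo integral are

$$L(F)=\frac{c_1(F)}{F},\qquad \tilde L(F)=\int_0^\infty\big\langle\delta J(0)\,\delta J(t)\big\rangle_F\,dt=\frac{c_2(F)}2, \tag{5}$$

where $\delta J=J-\langle J\rangle_F$. By (4), $\Lambda$ vanishes at both $k=0$ and $k=-F$. Taylor's formula therefore gives

$$L(F)=\int_0^1(1-z)\,\partial_k^2\Lambda(-zF,F)\,dz. \tag{6}$$

## IV. EINSTEIN AND GREEN-KUBO RELATIONS

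If $\Lambda$ is quadratic in $k$, then (6) gives the generalised Einstein and Green-Kubo relation $L=\tilde L$ examined in [4]. In general, (5) and (6) show that $L$ and $\tilde L$ are continuous, non-negative and equal at $F=0$. Our main result is the converse.

**Theorem.** *Let $0<F_0<F_*$, $n\ge2$ and $\delta>0$. Let $A,B,\kappa_3,\dots,\kappa_n$ be continuous functions on $[-F_*,F_*]$, with $A>0$, $B>0$ and $A(0)=B(0)$. Then there is a chaotic system (1) such that*

$$|L(F)-A(F)|<\delta,\qquad|\tilde L(F)-B(F)|<\delta\qquad\text{for }|F|\le F_*, \tag{7}$$

$$|c_j(F)-\kappa_j(F)|<\delta\qquad\text{for }F_0\le|F|\le F_*,\quad 3\le j\le n. \tag{8}$$

Thus the uniform closure of the set of attainable pairs $(L,\tilde L)$ is exactly the set of non-negative continuous pairs that agree at zero.

At a single nonzero field, any two positive values of $L$ and $\tilde L$ are attained exactly. To see this, choose targets for which $B/A$ passes from below the desired ratio to above it. By continuity, $\tilde L/L$ equals that ratio at some nonzero field. Multiplying $\theta$ by a constant moves this field to the desired one without changing the ratio. Multiplying $h$ by a constant then rescales time, and adjusts $L$ and $\tilde L$ by a common factor. The resulting flow is Anosov at all fields from zero up to the one chosen.

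## V. CONSTRUCTION OF THE SYSTEMS

We attach thin necks to a hyperbolic surface. Each passage through a neck contributes a chosen amount to $\int J\,dt$ and takes a chosen time. The field determines which necks are most likely to be used.

### A. Necks

Fix a smooth even function $r$ with $r''>0$ and $r(x)=e^{|x|}$ for $|x|\ge1$. Fix also a smooth function $\varphi\ge0$, supported in $[0,1]$, with integral one.

A neck has a *type* $(u,\tau,\ell)$, where $u\in\mathbb R$, $\tau>0$ and $\ell\ge1$, and a *weight* $(a,p)$, where $a>0$ and $p\in\mathbb R$. In coordinates $x\in\mathbb R$, $y\in\mathbb R/\mathbb Z$, it carries

$$g=dx^2+\big(\epsilon a\,r(x)\big)^2dy^2,\qquad\theta=U'(x)\,dx,\qquad w_0=\tau\varphi(x-\ell). \tag{9}$$

The smooth function $U$ equals $0$ far to the left, $p$ on $[-1,\ell+1]$, and $u$ far to the right. It is independent of $\epsilon$, and it varies so slowly that

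$$F_*\big(|U'|+|U''|\big)\le\tfrac14. \tag{10}$$

Given finitely many necks, take a hyperbolic surface $Y$ of finite area and genus one, with two cusps for each neck. Cut off the cusps along horocycles of a small fixed length $l$, which we call *gates*. Join the gates in pairs by the necks, truncated where their circumference is $l$. For small $\epsilon$ this gives a smooth closed surface $M_\epsilon$, since both ends of a neck are isometric to parts of a cusp. Extend $\theta$ and $w_0$ by zero.

We call $(M_\epsilon,g,0,\theta)$ the *base system*. The final system will be (2) with $w=w_0+\eta$ and $\eta>0$ small. Physical time then elapses almost entirely on the supports of $w_0$.

Let $\phi$ be the angle between the velocity and the axis of a neck. By Clairaut's relation for the metric $e^{2FU}g$, the quantity

$$b=\frac{r(x)}{r(0)}\,e^{F(U(x)-p)}\sin\phi \tag{11}$$

is conserved. By (10), $re^{FU}$ decreases for $x<0$ and increases for $x>0$. The particle is therefore transmitted if $|b|<1$ and reflected if $|b|>1$. For $b\ge0$ define

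$$t(b)=\int_{r(x)>b\,r(0)}w_0(x)\Big[1-\frac{b^2r(0)^2}{r(x)^2}\Big]^{-1/2}dx. \tag{12}$$

Then $t(b)\le C\tau$ with an absolute constant $C$, and $t(b)=0$ for $b\ge e^{\ell+1}/r(0)$. For $b\le1$ we have $t(b)=\tau[1+O(e^{-2\ell})]$. The four possible passages contribute as follows.

| Entry | Outcome | $\int J\,dt$ | $\int w_0\,dt$ |
|---|---|---|---|
| left | transmitted | $u$ | $t(\lvert b\rvert)$ |
| left | reflected | $0$ | $0$ |
| right | transmitted | $-u$ | $t(\lvert b\rvert)$ |
| right | reflected | $0$ | $2t(\lvert b\rvert)$ |

At a gate put $c=l\sin\phi$. The Liouville flux through the gate is $dc$, and (11) gives

$$dc=\epsilon\,r(0)\,ae^{Fp}\,db\quad\text{(left gate)},\qquad dc=\epsilon\,r(0)\,ae^{Fp}e^{-Fu}\,db\quad\text{(right gate)}. \tag{13}$$

Accordingly, we associate with each type the function

$$\psi_F(k,s)=\int_0^1\Big[e^{ku-st(b)}-1+e^{-Fu}\big(e^{-ku-st(b)}-1\big)\Big]db+e^{-Fu}\int_1^\infty\big(e^{-2st(b)}-1\big)db, \tag{14}$$

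and with the whole collection of necks the function

$$\Psi_F(k,s)=\sum_{\rm necks}ae^{Fp}\,\psi_F(k,s). \tag{15}$$

### B. The thin neck limit

Call a family $\Psi_F$, $|F|\le F_*$, *admissible* if it is analytic and uniformly bounded for $|k|,|s|<1$, and satisfies

$$\Psi_F(0,0)=0,\qquad\Psi_F(-F,0)=0\ \ (|F|<1),\qquad\sup_F\partial_s\Psi_F(0,0)<0.$$

The families (14) and (15) are admissible. The equation $\Psi_F(k,s)=0$ has a unique small root $s=\Lambda(k,F)$. We use this root to define the cumulants $c_j$ and the coefficients $L$, $\tilde L$ *of* $\Psi$. They are unchanged if $\Psi_F$ is multiplied by a positive function of $F$.

**Lemma.** *If admissible families converge uniformly to an admissible family, then $L$ and each $c_j$ converge uniformly in $F$.*

*Proof.* By Rouché's theorem, there are $k_0,s_0>0$ independent of $F$ such that, for $|k|\le k_0$, each family near the limit has exactly one root in $|s|<s_0$. These roots converge uniformly, so Cauchy's estimates give the convergence of $c_j$. For $|F|\le k_0/2$, uniqueness gives $\Lambda(-F,F)=0$, so (6) holds and $L$ converges. For larger $|F|$, use $L=c_1/F$. ∎

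The dynamical part of the proof is the following statement, which is proved in the Appendix.

**Proposition.** *For any finite collection of necks and any $n$, one can choose $\epsilon$ and then $\eta$ so that the system (2) is chaotic and its $L,c_2,\dots,c_n$ are arbitrarily close, uniformly for $|F|\le F_*$, to those of (15).*

It remains to choose the necks.

### C. Proof of the Theorem

*Fields near zero.* Consider the type with $u=\ell=1$. At $F=0$ its coefficients $L$ and $\tilde L$ are equal, and proportional to $1/\tau$. Choose $\tau$ so that they equal $A(0)$, and denote the corresponding function (14) by $\psi^0_F$.

Take a small $F_1<F_0/3$. On $|F|\le2F_1$, replace the targets $A,B,\kappa_3,\dots,\kappa_n$ by the corresponding quantities of $\psi^0$. On $2F_1\le|F|\le3F_1$, pass continuously back to the original targets by convex combination. If $F_1$ is small enough, $A$ and $B$ remain positive and change by less than $\delta/4$. We work with these new targets, and put $\kappa_1=FA$ and $\kappa_2=2B$.

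*Fields away from zero.* Let $z_0,\dots,z_n$ be the nodes of the $(n+1)$-point Gauss quadrature rule for the standard normal law. Its weights are positive, and it reproduces the normal moments up to order $n$. For $|F|\ge F_1$ and a large $\tau$, put

$$u_i(F)=\tau\kappa_1(F)+\sqrt{\tau\kappa_2(F)}\,z_i. \tag{16}$$

Choose weights $\pi_i(F)$ on the nodes $z_i$, with sum one, having mean $0$, variance $1$ and cumulants $\tau^{1-j/2}\kappa_j/\kappa_2^{j/2}$ for $3\le j\le n$. These conditions fix the first $n$ moments, so the weights solve a Vandermonde system. They are continuous in $F$, and they tend uniformly to the quadrature weights as $\tau\to\infty$. They are therefore positive for large $\tau$.

The law with mass $\pi_i$ at $u_i$ has cumulants $\tau\kappa_1,\dots,\tau\kappa_n$. It follows that

$$\sum_i\pi_i\big(e^{ku_i-s\tau}-1\big), \tag{17}$$

whose root is $s=\tau^{-1}\ln\sum_i\pi_ie^{ku_i}$, has exactly the target cumulants.

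Since $F\kappa_1=F^2A$ is bounded below for $|F|\ge F_1$, there is a $\nu>0$ such that $Fu_i(F)\ge2\nu\tau$ for all large $\tau$. Take $\ell=\nu\tau$, and consider (14) for the type $(u_i(F),\tau,\ell)$ at the field $F$. Backward transmission has weight at most $e^{-2\nu\tau}$. Reflections with $t(b)\neq0$ have weight $O(e^{\ell-Fu_i})=O(e^{-\nu\tau})$. For forward transmission, $t(b)=\tau[1+O(e^{-2\nu\tau})]$. Hence the Taylor coefficients of (14) up to order $n$ differ from those of $e^{ku_i-s\tau}-1$ by $O(\tau^ne^{-\nu\tau})$.

*Joining the two ranges.* Let $\vartheta(G)\in[0,1]$ be continuous, equal to $0$ for $|G|\le F_1$ and to $1$ for $|G|\ge2F_1$. Define the mixture designed for the field $G$ by

$$\Psi^G_F=\big(1-\vartheta(G)\big)\psi^0_F+\vartheta(G)\sum_i\pi_i(G)\,\psi_F\big(\,\cdot\,;u_i(G),\tau,\ell\big). \tag{18}$$

For $|F|\le F_1$, the family $\Psi^F_F$ has exactly the target values. For other $F$, note that a function $\Psi$ has cumulants $\kappa_1,\dots,\kappa_n$ precisely when

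$$\Psi\Big(k,\sum_{j=1}^n\kappa_jk^j/j!\Big)=O(k^{n+1}).$$

This condition is linear in $\Psi$. It holds for (17), and it holds for $\psi_F^0$ wherever $\vartheta(F)<1$. So $\Psi^F_F$ would have exactly the target cumulants if its second part were replaced by (17).

Each $c_j$ is a polynomial in the Taylor coefficients of $\Psi$, divided by a power of $\partial_s\Psi(0,0)$. Here these coefficients grow at most polynomially in $\tau$, and $\partial_s\Psi(0,0)$ stays away from zero. The error in $c_j$ is thus at most a power of $\tau$ times $e^{-\nu\tau}$. We fix $\tau$ so that $L,c_2,\dots,c_n$ of $\Psi_F^F$ are within $\delta/4$ of their targets for all $|F|\le F_*$.

*Selection by the field.* A single collection of necks must now reproduce $\Psi^F_F$ at every field. For a large integer $m$, let $G$ run over the points $iF_*/m$, $|i|\le m$. For each $G$, and each term of (18) with coefficient $\pi>0$, install one neck of that type with weight

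$$a=\pi\,e^{-mG^2/2},\qquad p=mG. \tag{19}$$

Then (15) becomes

$$\Psi_F=e^{mF^2/2}\sum_Ge^{-m(F-G)^2/2}\,\Psi^G_F. \tag{20}$$

Divide by $e^{mF^2/2}\sum_Ge^{-m(F-G)^2/2}$. For any $d>0$, the normalised weight of the points with $|G-F|>d$ is $O(me^{-md^2/2})$. Since $\Psi_F^G$ is jointly continuous in $(G,F,k,s)$, the normalised sum tends uniformly to $\Psi^F_F$.

By the Lemma we can fix $m$ so that this step adds an error below $\delta/4$. The Proposition then supplies a chaotic system with a further error below $\delta/4$. This proves (7) and (8). ∎

## VI. DISCUSSION

The ratio $\tilde L/L$ equals $\sigma c_2/(2c_1^2)$, where $\sigma=Fc_1$ is the mean entropy production rate. It is the quantity bounded by the thermodynamic uncertainty relation. By Section IV, it has neither a positive lower bound nor a finite upper bound in terms of $F$ and $\sigma$, even for smooth reversible Anosov dynamics. The difference $\tilde L-L$, which changed sign in the simulations of [4], can change sign any finite number of times in one system.

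Searles and Evans attributed the failure of the nonlinear relation to the far tails of the flux distribution. The Theorem shows that no fixed number of cumulants can stand in for those tails. Away from zero field, $c_3,\dots,c_n$ can all be arbitrarily small while $\tilde L/L$ follows any prescribed positive curve. Conversely, $\tilde L$ and $L$ can agree to any accuracy over the whole range while the higher cumulants are large.

The result also covers the isoenergetic relation of [4]. Take the metric $h=wg$, the potential $-1/(2w)$, the force one-form $\theta/w$, and total energy zero. The kinetic energy is $K=1/(2w)$. With a Gaussian ergostat, the paths have geodesic curvature $(\frac12d\ln K+F\theta)(\mathbf n)$, where $\mathbf n$ is the unit normal. They are therefore geodesics of $2Ke^{2FU}h=e^{2FU}g$, and the time element is again $w$ times $g$-length. This is the flow constructed above, and its flux $\beta J$, with $\beta=1/2K$, equals $\theta(\dot q)$.

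The Theorem has three limitations.

1. It concerns uniform approximation, which does not detect the identities [5] among field derivatives at $F=0$. Every individual system obeys them.
2. It does not prescribe the higher cumulants at $F=0$. The odd ones vanish there, and we have not determined the range of the even ones.
3. The surface depends on the targets and on $\delta$, and we do not bound its genus or its correlation time. The Theorem therefore does not conflict with the estimate of the linear regime in [4], which involves the Maxwell time.

Any further restriction on $L$ and $\tilde L$ in a particular fluid must come from properties other than reversibility, the Gaussian thermostat and the Chaotic Hypothesis.

## Appendix. Proof of the Proposition

The necks are fixed. The constants $C$ and $\rho<1$ may depend on them, but not on $\epsilon$ or $F$, and all limits are uniform in $|F|\le F_*$. Until the last step we work with the base system.

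The *core* of a neck is a fixed interval $|x|\le X$ that contains, with a margin of one, the supports of $r-e^{|x|}$, $U'$ and $w_0$. Outside the cores, the dynamics is the geodesic flow of $Y$. The distance from a gate to its core is $\ln(1/\epsilon)+O(1)$, and we write $D$ for the least of these distances. A *visit* is a passage from a gate into a core and back to a gate.

### 1. Uniform hyperbolicity

In suitable coordinates transverse to the flow, the linearised equations are [12]

$$\dot v_1=v_2-FJv_1,\qquad\dot v_2=-K_Fv_1,\qquad K_F=K_g-F\Delta_gU,$$

where $K_g$ is the curvature of $g$. For $|x|\le1$ we have $J=0$ and $K_F=-r''/r<0$. Elsewhere, (10) gives $K_F\le-\frac34$ and $|FJ|\le\frac14$. Hence

$$\frac{d}{dt}(v_1v_2)=v_2^2-FJv_1v_2-K_Fv_1^2\ge C^{-1}(v_1^2+v_2^2). \tag{A1}$$

This is the quadratic form criterion for an Anosov flow [12].

We make all local estimates on the universal cover. There the small circumference of the necks plays no role, and the derivatives of the vector field are bounded independently of $\epsilon$. The standard consequences of (A1) [17] therefore hold with uniform constants:

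- Stable and unstable arcs contract as $C\rho^{|t|}$ in the appropriate direction of time.
- The SRB conditional densities on unstable arcs, and the Jacobians of stable holonomies, have Hölder logarithms. The flow carries these conditional measures to one another.
- An unstable arc and its density are determined, up to $C\rho^t$, by a past of duration $t$. On compact sets of unit vectors of $Y$ they thus converge, as $\epsilon\to0$, to horocyclic arcs with constant density.

By structural stability along the interval from $0$ to $F$, the flow is orbit equivalent to the geodesic flow of $g$, by a map homotopic to the identity. It is therefore transitive and has no global cross section. So it and all its smooth time changes are mixing [19], and the system (2) is chaotic.

On the cover, an orbit is specified by its two endpoints at infinity. Two distinct paths cross at most once, by the Gauss-Bonnet theorem for the negatively curved metric $e^{2FU}g$.

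### 2. A return map

Choose a simple closed geodesic $\Gamma$ of $Y$, and two of its lifts $\Gamma^\pm$ that are separated by no third lift. Let $I^\pm$ be the open intervals at infinity that they cut off, each on the side away from the other. Let $R$ be the set of unit vectors that are based on the perpendicular bisector of the common perpendicular of $\Gamma^\pm$ and that generate geodesics from $I^-$ to $I^+$.

The convex hull of $\Gamma^-\cup\Gamma^+$ projects into a compact part of $Y$. We choose the gates beyond that part. Then $R$ is a relatively compact transversal, the same for all $\epsilon$ and $F$. In the cover of $M_\epsilon$ it parametrises the orbits that cross $\Gamma^-$ and then $\Gamma^+$. Thus $R\cong I^-\times I^+$, and its stable and unstable curves are obtained by fixing the forward and backward endpoint respectively.

An orbit crosses, in order, exactly the lifts of $\Gamma$ that separate its endpoints. It meets a translate of $R$ exactly when two consecutive lifts in this list form the corresponding translate of $(\Gamma^-,\Gamma^+)$. In particular, different translates of $R$ are disjoint.

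Suppose that the next translate met after $R$ is $\gamma R$. The intervening lifts depend only on $\gamma$, so the set of all points of $R$ with this next translate is $I^-\times\gamma I^+$. The first return map $T$ sends this set onto $\gamma^{-1}I^-\times I^+$. Consequently, on the points that return infinitely often in both directions of time, $T$ is the full shift on a countable alphabet of elements $\gamma$. Return times are bounded below.

Normalise the SRB measure so that its flux $\mu$ through $R$ is a probability measure. By step 1, the quotient of $T$ along stable curves is an expanding map with full branches and uniformly bounded distortion. Its normalised transfer operator is

$$\mathcal Lv(x)=\sum_\gamma\omega(\gamma x)\,v(\gamma x),\qquad\mathcal L1=1,\qquad\omega(\gamma x)\le C\mu[\gamma], \tag{A2}$$

where $x$ is a one-sided sequence of symbols and $[\gamma]$ is a cylinder set. The function $\ln\omega$ is uniformly Hölder. Up to a bounded coboundary, it is minus the integral of $\chi$ over a return. On Hölder functions, such an operator has exponential decay with constants that depend only on the expansion and distortion bounds [20]. The spectral gap of $\mathcal L$ is therefore uniform.

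### 3. Recurrence

Fix a compact set of unit vectors of $Y$ and numbers $l',q>0$. We claim that there are arbitrarily large times $t_q$ with the following property for all small $\epsilon$.

*Let $W$ be an unstable arc meeting the compact set, with length in $[l',2]$. Divide it into pieces whose images at time $t_q$ have length at most $2$. Then the pieces containing a point that misses $R$ during $(0,t_q)$ have total conditional measure at most $q$.*

If not, there are counterexamples with $t_q\to\infty$ and $\epsilon\to0$. Along a subsequence, their arcs converge to a horocyclic arc. The geodesic flow of $Y$ is ergodic, and meeting $R$ infinitely often depends only on the forward endpoint. Hence almost every point of the limiting arc meets $R$.

A compact subset of measure greater than $1-q/2$ then has a neighbourhood all of whose points meet $R$ within a fixed time. For small $\epsilon$, these finite orbit segments avoid the cores and are unchanged. The diameters of the pieces tend to zero, which gives a contradiction.

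### 4. The flux into the necks

With our normalisation, the points that meet $R$ within time $t$ have SRB mass at most $t$. Apply step 3 with $q=\frac12$ in finitely many foliation boxes. This shows that the SRB mass of each compact set of unit vectors of $Y$ is bounded as $\epsilon\to0$.

By step 1, any vague limit is a locally finite measure invariant under both the geodesic flow and the unstable horocycle flow. On the hyperbolic plane, such a measure has the form $P(z,\xi)\,dA(z)\,d\zeta(\xi)$. Here $\xi$ is the backward endpoint, $P$ is the Poisson kernel and $\zeta$ is a measure on the boundary. Its spatial density $\int P\,d\zeta$ is a non-negative harmonic function on $Y$, which is constant because $Y$ has finite area. By uniqueness of the Poisson representation, the limit is a multiple $Z$ of the Liouville measure. The unit flux through $R$ fixes $Z>0$.

At a gate, the unstable curves cross the region $|c|\le l/2$ as graphs over $c$, and their conditional densities have uniformly Hölder logarithms. The inward SRB flux thus has a density in $c$ whose logarithm is uniformly Hölder. This density converges weakly to $Z$, so it converges uniformly to $Z$.

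Visits correspond to an interval of $c$ of length $O(\epsilon)$ about zero. Let $N$ be the number of visits during one return to $R$. By conservation of flux, the $\mu$-average of a sum over these visits equals the corresponding flux integral over the gates. Equations (13)-(15) then give, uniformly for complex $|k|,|s|\le1$,

$$\int N\,d\mu=O(\epsilon),\qquad\int\sum_{\rm visits}\Big(e^{\int(kJ-sw_0)dt}-1\Big)d\mu=2r(0)Z\epsilon\,\Psi_F(k,s)+o(\epsilon). \tag{A3}$$

### 5. Repeated visits are negligible

We show that, for every $q>0$ and all sufficiently small $\epsilon$,

$$\mu(N\ge j+1)\le C\epsilon\,q^j\qquad(j\ge0), \tag{A4}$$

with $C$ independent of $q$. The left side is at most the flux of visits that are followed by $j$ more visits before $R$ is met. Disintegrate the flux of all visits, which is $O(\epsilon)$, along unstable curves at the gates. Slide each curve along the flow onto an unstable arc $W$. This changes the conditional measure by a bounded factor. It therefore suffices to bound the conditional probability on $W$ by $q^j$.

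Choose a time step $t_1$ over which every unstable arc expands. After each step, cut every piece of the image of $W$ that is longer than $2$ into pieces with lengths in $[1,2]$. This defines a filtration on $W$.

Call a piece *low* if it comes within distance $t_1$ of a core. Call it *high* if it comes within distance $t_1$ of the compact part of $Y$ bounded by the gates. Let $\sigma_1<\sigma_2<\cdots$ be the successive times at which the piece containing a given point first becomes high after having been low. These are stopping times.

The arc $W$ contains an axial orbit and an orbit tangent to the boundary of the core. At the time of tangency, which is $D+O(1)$, these orbits are a distance at least $C^{-1}$ apart in phase space. Since $\sigma_1\ge2D-C$, all pieces have length at least one from time $\sigma_1$ onwards. Step 3 therefore applies at each $\sigma_i$, with $t_q$ a multiple of $t_1$. For small $\epsilon$, a high piece needs longer than $t_q$ to become low.

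Let $E_i$ be the event that the piece at time $\sigma_i+t_q$ contains a point that missed $R$ during $(\sigma_i,\sigma_i+t_q)$. This event is determined before $\sigma_{i+1}$, and its conditional probability at time $\sigma_i$ is at most $q$. Between any two visits, the piece becomes high. A point that makes $j$ further visits before meeting $R$ thus lies in $E_1\cap\dots\cap E_j$. This proves (A4).

### 6. The leading eigenvalue

For $x\in R$, let $f(x)$ be the integral of $kJ-sw_0$ up to the first return. By the table in Section V, $|f|\le CN$. From (A3) and (A4),

$$\int_{N\ge1}e^{|f|}d\mu=O(\epsilon),\qquad\int(e^f-1)\,d\mu=2r(0)Z\epsilon\,\Psi_F(k,s)+o(\epsilon). \tag{A5}$$

Put $\delta_\epsilon=\rho^D$, which tends to zero. Suppose that $x$ and $x'$ have the same symbols at the positions $|i|\le j$, where $j\geq0$. Join them by one stable and one unstable curve in $R$. The integrand is uniformly Lipschitz, and it vanishes within time $D$ of either end of a return. Integrating the exponential contraction of step 1 gives

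$$|f(x)-f(x')|\le C\delta_\epsilon\rho^j. \tag{A6}$$

Call a symbol *marked* if some orbit in its cylinder meets the support of $\theta$ or $w_0$ before returning. By the same contraction, and the margin allowed in the cores, every point of a marked cylinder has $N\ge1$. So the marked cylinders have total measure $O(\epsilon)$, and $f=0$ on the others.

We remove the dependence on the past by Sinai's method [17]. Let $\bar x$ be $x$ with its past replaced by a fixed sequence, and put

$$f^+(x)=f(\bar x)+\sum_{j\ge0}\big[f(T^{j+1}\bar x)-f(T^j\,\overline{Tx})\big].$$

This function depends only on the future and is cohomologous to $f$. By (A6), its oscillation on cylinders of length $j\ge1$ is at most $C\delta_\epsilon\rho^{j/2}$, and

$$|f^+(x)-f(x)|\le C\delta_\epsilon\sum_{j\ge0}\rho^j\,\mathbf 1\{x_j\text{ is marked}\}. \tag{A7}$$

Define $\mathcal L_{k,s}v=\mathcal L(e^{f^+}v)$, acting on functions that are Hölder at the rate $\rho^{1/2}$. Summing over branches with (A2), we find

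$$\|\mathcal L_{k,s}-\mathcal L\|\le C\int\big(|e^f-1|+\delta_\epsilon e^{|f|}\big)d\mu\longrightarrow0.$$

By the uniform spectral gap, $\mathcal L_{k,s}$ has a simple leading eigenvalue $\lambda_\epsilon(k,s)$, analytic for $|k|,|s|<1$. Its eigenfunction $v$, normalised by $\int v\,d\mu=1$, tends uniformly to $1$. Integrating the eigenvalue equation gives

$$\lambda_\epsilon-1=\int(e^{f^+}-1)\,v\,d\mu.$$

By (A5), (A7) and the invariance of $\mu$, we have $\int|e^f-1|\,d\mu=O(\epsilon)$ and $\int|e^{f^+}-e^f|\,d\mu=O(\epsilon\delta_\epsilon)$. Hence

$$\frac{\lambda_\epsilon(k,s)-1}{2r(0)Z\epsilon}\longrightarrow\Psi_F(k,s) \tag{A8}$$

uniformly in $F$, $k$ and $s$.

### 7. Return to the flow

Let $P_F(k,s)$ be the pressure of $-\chi+kJ-sw_0$ for the base flow. We claim that, for real $|k|,|s|<1$,

$$P_F(k,s)=0\quad\Longrightarrow\quad\lambda_\epsilon(k,s)=1. \tag{A9}$$

The equilibrium state of this potential is ergodic and has full support. It therefore induces a $T$-invariant probability measure with finite mean return time. By Abramov's formula, the entropy of the induced measure and its integral of $\ln\omega+f^+$ add up to zero. The variational principle for the countable full shift [21] then gives $\lambda_\epsilon(k,s)\ge1$.

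For $s'>s$, the pressure $P_F(k,s')$ is negative, again by full support of equilibrium states. The weights of the closed orbits of the flow are then summable, even after multiplication by their periods [17]. The total weight of the points of period $j$ of $T$ is comparable to $\lambda_\epsilon(k,s')^j$, so $\lambda_\epsilon(k,s')\le1$. Letting $s'$ decrease to $s$ proves (A9).

Since $\partial_sP_F(0,0)=-\langle w_0\rangle_F<0$, the equation $P_F=0$ has a unique small root. By (A9), this is also the root of $\lambda_\epsilon=1$. The FT gives $P_F(-F,0)=0$, so $\lambda_\epsilon(-F,0)=1$ for $|F|<1$. The left side of (A8) is thus admissible for small $\epsilon$. By the Lemma, the quantities $L,c_2,\dots,c_n$ of $P_F$ tend uniformly to those of $\Psi_F$.

Finally, fix a sufficiently small $\epsilon$ and take $w=w_0+\eta$ in (2). By Abramov's formula, the generating function (3) of this system is the root $s$ of

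$$P_F(k,s)-\eta s=0.$$

The derivatives of $P_F$ at the origin are continuous in $F$ [18], and $\langle w_0\rangle_F$ is bounded below on $|F|\le F_*$. Implicit differentiation shows that each $c_j$ converges uniformly to that of $P_F$ as $\eta\to0$. So does $L$, which differs from its limit by the factor $\langle w_0\rangle_F/(\langle w_0\rangle_F+\eta)$. This proves the Proposition. ∎
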